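\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\Rm}{R_{\max}}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Standing waves on the tadpole graph for all powers]{Standing waves of the NLS equation on the tadpole graph: the stability diagram for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the standing waves of least action for the focusing NLS equation with nonlinearity $|\Psi|^{2p}\Psi$ on the tadpole graph, and determine the shape of the mass--frequency curve for every $p>0$. There are two thresholds, $p_-\in(7/4,2)$ and $p_+\in(3,4)$. The waves are orbitally stable at all frequencies if $p<p_-$, and unstable at all frequencies if $p>p_+$. Between the thresholds the stability changes exactly twice, except for $p=2$, where it changes once. For $p<2$, the ground state of prescribed mass is unique, except at exactly one mass when $p>p_-$. The proofs rely on a differential equation for the period function that holds for all powers.
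\end{abstract}

\section{Introduction}

Metric graphs model wave propagation in thin branched structures, and they allow a detailed study of the effect of geometry on nonlinear waves (see the survey \cite{KNP}). On the line, the stability of a soliton depends only on the power of the nonlinearity. A bounded edge destroys the scaling symmetry, and stability then depends on the frequency too.

The tadpole graph $\cT$ is the loop $[-\pi,\pi]$ with both ends joined to the origin of the half-line $[0,\infty)$. At the vertex we impose the Neumann--Kirchhoff conditions: functions are continuous and their outgoing derivatives sum to zero. The nonlinear Schr\"odinger (NLS) equation
\[
i\Psi_t=\Delta\Psi+(p+1)|\Psi|^{2p}\Psi,\qquad p>0,
\]
conserves the mass $Q(\Psi)=\|\Psi\|_{L^2}^2$ and the energy $E(\Psi)=\|\nabla\Psi\|_{L^2}^2-\|\Psi\|_{L^{2p+2}}^{2p+2}$. The profile of a standing wave $e^{i\omega t}\Phi$ solves
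\begin{equation}\label{stat}
-\Delta\Phi-(p+1)|\Phi|^{2p}\Phi=\omega\Phi,
\end{equation}
so it is a critical point of the action $S_\omega=E-\omega Q$.

We start from the following known fact (\cite[Proposition 1.17]{ACT2}; see \cite[Theorem 1.1]{NP} for $p=2$). \emph{For all $p>0$ and $\omega<0$, equation \eqref{stat} has a unique nonzero $H^1$ solution $\Phi$ of least action, up to a phase. It is positive, even on the loop, and decreasing on $[0,\pi]$ and on $[0,\infty)$. A multiple of it minimizes $\|\nabla U\|_{L^2}^2-\omega\|U\|_{L^2}^2$ on the unit sphere of $L^{2p+2}(\cT)$.} We write $\mu(\omega)=Q(\Phi)$.

Standing waves on $\cT$ were first studied in \cite{CFN,NPS}. The curve $\mu(\omega)$ has been described globally for two powers, in both of which the profile is an elliptic function. For $p=1$ it is monotone \cite{KMPX}. For $p=2$, Noja and Pelinovsky \cite[Theorem 1.3]{NP} proved that it has exactly one critical point.

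The strongest results for other powers are due to Agostinho, Correia and Tavares \cite{ACT3}. They showed that the stability changes at least twice if $p\ne2$ lies in an unspecified neighbourhood of $2$. They also treated the limits $\omega\to0$ and $\omega\to-\infty$, and the limits $p\to0$ and $p\to\infty$ on compact sets of frequencies. They computed the whole diagram numerically and asked for an analytical derivation. This paper gives one for the tadpole graph.

Our first theorem concerns the operator $\mathcal L=-\Delta-\omega-(p+1)(2p+1)\Phi^{2p}$. It was proved in \cite{NP} for $p=2$, and in \cite{ACT3} for all $p$ apart from one exceptional frequency.

\begin{theorem}\label{th-nondeg}
For all $p>0$ and $\omega<0$, the operator $\mathcal L$ has exactly one negative eigenvalue, which is simple, and its kernel is trivial.
\end{theorem}

The main result is the following.

\begin{theorem}\label{th-main}
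The function $\mu$ is smooth on $(-\infty,0)$. There exist $p_-\in(7/4,2)$ and $p_+\in(3,4)$ with the following properties.
\begin{enumerate}
\item If $0<p<p_-$, then $\mu'<0$ everywhere.
\item If $p_-<p<2$, then $\mu'$ has exactly two zeros, both simple. It is positive between them and negative elsewhere.
\item If $p=2$, then $\mu'$ has exactly one zero. It is positive to the left of it and negative to the right.
\item If $2<p<p_+$, then $\mu'$ has exactly two zeros, both simple. It is negative between them and positive elsewhere.
\item If $p>p_+$, then $\mu'>0$ everywhere.
\end{enumerate}
If $p=p_-$, then $\mu'\le0$, and if $p=p_+$, then $\mu'\geq0$. In both cases $\mu'$ has exactly one zero.
\end{theorem}

Part (3) is the monotonicity theorem of \cite{NP}, which we recover along the way. The proof uses the period function, as do \cite{KMPX,NP,ACT2,ACT3}, together with the classical change of variable that makes the potential quadratic (compare \cite{Chicone,BDL}). The main new tool is the system \eqref{system}. It controls three derivatives of the period function, which is what is needed to count the zeros of $\mu'$. A comparison between different powers then shows that each threshold is unique.

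By the criterion of Grillakis, Shatah and Strauss \cite{GSS}, formulated for graphs in \cite[Section 2]{ACT3}, Theorem \ref{th-nondeg} implies that $\Phi$ is orbitally stable in $H^1$ if $\mu'(\omega)<0$, and unstable if $\mu'(\omega)>0$. This gives the diagram.

\begin{corollary}\label{cor-stab}
As $|\omega|$ increases from $0$ to $\infty$, the standing wave is always stable if $p<p_-$; stable, unstable, then stable if $p_-<p<2$; stable, then unstable if $p=2$; unstable, stable, then unstable if $2<p<p_+$; and always unstable if $p>p_+$.
\end{corollary}

For $p<2$, ground states (minimizers of $E$ at fixed mass) exist at every mass \cite{AST}. They are unique outside an at most countable set of masses \cite{DST20}, and this set is nonempty if $p$ is close to $2$ \cite{Dov} (see \cite{ACT1} for the first result of this kind). We can now count the exceptional masses.

\begin{corollary}\label{cor-gs}
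Identify functions that differ by a phase. If $0<p\le p_-$, the ground state is unique at every mass. If $p_-<p<2$, there are exactly two ground states at one mass, and exactly one at every other mass.
\end{corollary}

\begin{remark}
We do not obtain closed formulas for $p_\pm$, and we make no claim about stability at the (at most two) frequencies where $\mu'=0$. The second graph studied in \cite{ACT3}, which has a pendant edge, is not treated here.
\end{remark}

Section \ref{sec-period} introduces the period function and proves Theorem \ref{th-nondeg}. Section \ref{sec-ode} derives the differential equations. Section \ref{sec-count} counts critical points for a fixed power. Section \ref{sec-power} varies the power and proves Theorem \ref{th-main} and Corollary \ref{cor-gs}. Appendix \ref{app-R} studies an auxiliary function, and Appendix \ref{app-powers} contains estimates for particular powers. Decimal constants in inequalities are rounded in the safe direction.

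\section{Period function for the standing waves}\label{sec-period}

In this section we parametrize the waves by an angle and prove Theorem \ref{th-nondeg}. Throughout,
\[
\e=1/p,\qquad \alpha=2/p,\qquad g_*=\alpha(\alpha+2).
\]
Write $\Phi(x)=|\omega|^{\e/2}U(|\omega|^{1/2}x)$. Then $U''=U-(p+1)U^{2p+1}$ on a tadpole graph whose half-loop has length $T=\pi|\omega|^{1/2}$. Let $A(u)=u^2-u^{2p+2}$, and let $U_0\in(0,1)$ be the value of $U$ at the vertex. By symmetry and the vertex conditions,
\begin{equation}\label{first}
(U')^2=A(U)\ \text{ on the half-line},\qquad (U')^2=A(U)-\tfrac34A(U_0)\ \text{ on the loop}.
\end{equation}
The maximum of $A$ is $A_*=\frac p{p+1}(p+1)^{-\e}$. For $u\in(0,1]$ put
\[
y=(p+1)u^{2p},\qquad s=\operatorname{sgn}(y-1)\sqrt{1-A(u)/A_*}\in(-1,1],\qquad G(s)=A_*^{-1/2}\,\frac{du}{ds}.
\]
Functions of $s$ are also regarded as functions of $y$. On them a prime means $d/ds$, and $D=y\,d/dy$. With $\eta=1-\tau+\tau y$ we have
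\begin{gather}
s^2=1-y^\e(1+\e-\e y)=\e(1+\e)(y-1)^2\int_0^1\tau\eta^{\e-1}d\tau,\label{s2}\\
G^2=\frac{s^2}{(1+\e)y^\e(y-1)^2}=\e y^{-\e}\int_0^1\tau\eta^{\e-1}d\tau.\label{G2}
\end{gather}
In particular, $G$ is smooth in $(s,p)$, and
\begin{equation}\label{Gvalues}
G(0)=(2p)^{-1/2},\qquad G(1)/G(0)=\sqrt2\,(p+1)^{-(1+\e)/2}.
\end{equation}
The last ratio decreases with $p$.

\begin{lemma}\label{lem-G}
The function $G$ is decreasing and convex, and $-D\log G^2$ lies between $\e$ and $1$. Moreover, $G'(0)=-(2p+1)/(6\sqrt{p(p+1)})$, and $(1-s^2)^{3/2}G'\to-1$ as $s\to-1$.
\end{lemma}

\begin{proof}
The bounds on $D\log G^2$ follow from \eqref{G2} and $0\le D\log\eta\le1$. Differentiate \eqref{G2} and use $\int_0^1\partial_\tau[\tau^2(1-\tau)\eta^{\e-1}]d\tau=0$ to get
\begin{equation}\label{Gprime}
G'=\frac{p\,y^{-\e/2}}{\sqrt{1+\e}}\,D(G^2)=-\frac{2+\e}{\sqrt{1+\e}}\,y^{-\e/2}\int_0^1\tau(1-\tau)\Big(\frac\eta y\Big)^{\e}\frac{d\tau}\eta .
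\end{equation}
Both $\eta/y$ and $1/\eta$ decrease with $y$, so $G'$ is negative and increasing. The last two claims follow on setting $y=1$ and letting $y\to0$.
\end{proof}

Let $s_0,y_0,G_0$ be the values of $s,y,G$ at $u=U_0$. Put $h=\frac34(1-s_0^2)$ and $r=\sqrt{1-h}$, so that $(U')^2=A_*(r^2-s^2)$ on the loop. Define $\psi\in(-\pi/2,\pi/2)$ by $s_0=-r\sin\psi$. The map $U_0\mapsto\psi$ is a decreasing diffeomorphism. On functions of $\psi$, a prime means $d/d\psi$. The following relations do not involve $p$:
\begin{equation}\label{geom}
\begin{gathered}
r^2=\frac1{1+3\cos^2\psi}=\frac{1+3s_0^2}4,\qquad \varrho:=\frac h{r^2}=3\cos^2\psi,\qquad k:=-\frac{h'}h=2r^2\tan\psi,\\
\frac{r'}r=h\tan\psi\le\frac34,\qquad h\tan^2\psi=3s_0^2,\qquad s_0'=-4r^3\cos\psi .
\end{gathered}
\end{equation}
For a function $f(s)$ define $I[f]=\int_{-\psi}^{\pi/2}f(r\sin\vartheta)\,d\vartheta$. Then
\begin{equation}\label{Iprime}
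T=I[G],\qquad I[f]'=f(s_0)+h\tan\psi\;I[sf'].
\end{equation}
When $\psi>0$ we also use the variable $t=-\log h$, and a dot means $d/dt=k^{-1}d/d\psi$. For such $\psi$, formula \eqref{G2} gives
\begin{equation}\label{X}
G_0=\tfrac12X\tan\psi,\qquad X:=\frac{\sqrt{1-y_0/(p+1)}}{1-y_0}\geq1 .
\end{equation}

\begin{lemma}\label{lem-T}
We have $T'\geq G_0$ for $\psi\le0$. For $\psi>0$ we have $T'\geq r^2G_0$ and $\dot T\geq1/4$. Hence $\psi\mapsto T$ is an increasing diffeomorphism onto $(0,\infty)$.
\end{lemma}

\begin{proof}
If $\psi\le0$, then $I[sG']\le0$ and \eqref{Iprime} applies. Let $\psi>0$. By convexity, the part of $I[sG']$ over $|\vartheta|\le\psi$ is nonnegative, and $-sG'(s)\le G(0)\le G_0$ for $s>0$. Since $(\pi/2-\psi)\tan\psi\le1$, we get $T'\geq(1-h)G_0$. By \eqref{X}, $\dot T\geq X/4$. So $T\to\infty$ as $\psi\to\pi/2$, and clearly $T\to0$ as $\psi\to-\pi/2$.
\end{proof}

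\begin{proof}[Proof of Theorem \ref{th-nondeg}]
As in \cite{NP}, the minimization problem has one constraint and $\langle\mathcal L\Phi,\Phi\rangle<0$, so the Morse index is one. The kernel splits into odd and even functions. An odd element vanishes on the half-line and at the vertex, and on the loop it is a multiple of $U'$. Since $U'\ne0$ at the vertex, it is zero.

For even elements, measure $z$ from the vertex. Let $V(z;U_0)$ be the decreasing soliton tail with $V(0)=U_0$. Let $U(z;U_0)$ solve the differential equation with $U(0)=U_0$ and $U_z(0)=-\frac12V_z(0)$. The pair $(\partial_{U_0}U,\partial_{U_0}V)$ solves the linearized equation and satisfies the vertex conditions. Every even solution that decays on the half-line is a multiple of it. Differentiating $U_z(T;U_0)=0$ in $U_0$ gives
\[
\partial_{U_0}U_z(T)=-U_{zz}(T)\,dT/dU_0\ne0,
\]
because $U_{zz}(T)<0$ and $T'>0$. Thus the Neumann condition fails at the midpoint of the loop, and the kernel is trivial.
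\end{proof}

\section{Differential equations for the period function}\label{sec-ode}

We now express the sign of $\mu'$ through $T$, and then derive equations for $T$. Define
\begin{equation}\label{gK}
g=\frac{kT}{T'},\qquad K=\frac{\|U'\|_{L^2}^2}{A_*}=2I[(r^2-s^2)G]+\int_{-1}^{s_0}\sqrt{1-s^2}\,G\,ds .
\end{equation}
The sign of $g$ is that of $\psi$, and $g=T/\dot T$ for $\psi>0$. Let $K_\infty=2\int_{-1}^1\sqrt{1-s^2}\,G\,ds$.

\begin{lemma}\label{lem-slope}
The derivative $\mu'(\omega)$ is a negative multiple of
\begin{equation}\label{sigma}
\sigma:=Th\,(g_*-g)+(\alpha^2-1)K,
\end{equation}
and
\begin{equation}\label{N}
\sigma'=hT'N,\qquad N:=(g-\alpha)(g-\alpha-2)-T\frac{dg}{dT}.
\end{equation}
The limits of $\sigma$ at $\psi=-\pi/2$ and $\psi=\pi/2$ are $\frac12(\alpha^2-1)K_\infty$ and $(\alpha^2-1)K_\infty$. They are locally uniform in $p$.
\end{lemma}

\begin{proof}
Let $M=\|U\|_{L^2}^2$ and $P=\|U\|_{L^{2p+2}}^{2p+2}$. Testing the equation with $U$ gives $A_*K+M=(p+1)P$. Integrating \eqref{first} gives $A_*K=M-P-2A_*hT$. Hence
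\[
\mu=(T/\pi)^{\alpha-1}M,\qquad M=A_*\big[(1+\alpha)K+(2+\alpha)Th\big].
\]
When $K$ is differentiated the boundary terms cancel, so $K'=-Th'$. Therefore $dK/dT=gh$ and $d(Th)/dT=(1-g)h$. These identities give $d\mu/dT=A_*\pi^{1-\alpha}T^{\alpha-2}\sigma$ and \eqref{N}.

As $\psi\to-\pi/2$, we have $T\to0$, and $|g|\le|k|(\psi+\pi/2)$ is bounded. As $\psi\to\pi/2$, the bound $G\le C(1-s^2)^{-1/2}$ from \eqref{G2} gives $g\le4T=O(\log(1/h))$. In both cases the first term of \eqref{sigma} tends to zero.
\end{proof}

We will use the following test twice. Call a function $\Theta(s)$ with $\Theta(0)>0$ \emph{admissible} if $\Theta'\le0$ on $(-1,0)$ and $s\Theta'\geq-\frac45\Theta(0)$ on $(0,1)$. For such a function and $\psi>0$, \eqref{geom} and \eqref{Iprime} give
\begin{equation}\label{test}
I[\Theta]'\geq\Theta(0)\big(1-\tfrac34\cdot\tfrac\pi2\cdot\tfrac45\big)>0 .
\end{equation}

The coefficient in our differential equation is the function
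\[
R(s)=\frac{(1-s^2)G''-3sG'}{G}.
\]
The next lemma is proved in Appendix \ref{app-R}.

\begin{lemma}\label{lem-R}
Let $p\geq7/4$. Put $\Rm=1.15$ if $p<2$, and $\Rm=2p/3$ if $p\geq2$.
\begin{enumerate}
\item We have $0<R\le\Rm$. The function $R$ decreases on $[0,1]$, and its negative variation on $(-1,0]$ is at most $\Rm$.
\item If $p<2$, then $(R+\frac34)G$ is admissible.
\end{enumerate}
\end{lemma}

For the rest of this section, $p\geq7/4$. Since $((1-s^2)^{3/2}G')'=\sqrt{1-s^2}\,RG>0$, Lemma \ref{lem-G} gives the first inequality below. The upper bound on $G$ follows by integration, and the lower bound comes from \eqref{G2}:
\begin{equation}\label{Ginf}
-G'\le(1-s^2)^{-3/2},\qquad G_\infty\le G\le G_\infty+G(0),\qquad G_\infty:=\frac{\max(-s,0)}{\sqrt{1-s^2}} .
\end{equation}

\begin{lemma}\label{lem-ode}
Let $Z=2hI[sG']$ and $J=I[RG]$, so that $0<J\le\Rm T$. Then
\begin{equation}\label{system}
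T'=G_0+\tfrac12Z\tan\psi,\qquad Z'=khJ .
\end{equation}
For $\psi>0$ this reads $4r^2\dot T=X+Z$ and $\dot Z=hJ$. Moreover, $Z\to1$ as $\psi\to\pi/2$, and
\begin{equation}\label{beta}
\frac1{2r}\le\beta\le\frac1{r^2},\qquad\text{where }\ \beta:=\frac{G_0}{T'}=\frac X{4r^2\dot T}\quad(\psi>0).
\end{equation}
\end{lemma}

\begin{proof}
The first equation is \eqref{Iprime}. Integration by parts in $\vartheta$ gives
\[
I[s^2G''+sG']=r^2I[G'']+r\cos\psi\,G'(s_0).
\]
Subtracting $r^2I[s^2G''+sG']$ from both sides, we get
\[
hI[s^2G''+sG']=r^2I[(1-s^2)G''-sG']+r\cos\psi\,G'(s_0).
\]
In \eqref{Iprime} with $f=sG'$ the boundary terms now cancel, and
\[
I[sG']'=r^2\tan\psi\,I[(1-s^2)G''-sG'].
\]
Together with $h'=-2r^2h\tan\psi$, this is the second equation.

For $\psi>0$ we have $\int_{-\psi}^0|s|(1-s^2)^{-3/2}d\vartheta=(r-\frac12)/h$, where $s=r\sin\vartheta$. Hence Lemma \ref{lem-G} gives $Z\to1$, and \eqref{Ginf} gives $Z\le2r-1$. Since $\beta=X/(X+Z)$ and $X\geq1$, we get $\beta\geq1/(2r)$. The upper bound is Lemma \ref{lem-T}.
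\end{proof}

Let $\psi>0$. Put $\Lambda=-\dot X/X$ and $\Lambda_1=-\ddot X/\dot X=\Lambda-\dot\Lambda/\Lambda$. From \eqref{s2} we have $\dot y_0=-py_0x_0^2/(1-y_0)$, where $x_0^2=1-y_0/(p+1)$. This gives
\begin{equation}\label{Lambda}
\Lambda=\frac{py_0(2p+1-y_0)}{2(p+1)(1-y_0)^2},\qquad \Lambda_1=3\Lambda+\frac p{1-y_0}\Big(1-\frac{x_0^2y_0}{2p+1-y_0}\Big).
\end{equation}
In particular, $p\le\Lambda_1\le3\Lambda+p/(1-y_0)$. Put $\xi=\beta\Lambda>0$. Differentiating $4r^2\dot T=X+Z$ once and twice, with $d(r^2)/dt=h$, we obtain
\begin{align}
\nu:=\ddot T/\dot T&=\varrho\Big(\frac J{4\dot T}-1\Big)-\xi\le\varrho\Big(\frac{\Rm\,g}4-1\Big)-\xi,\label{nu}\\
\dddot T/\dot T&=-(1+2\varrho)\nu+(\Lambda_1-1)\xi+\frac\varrho4\,\frac{J'}{T'} .\label{third}
\end{align}

Finally, put $d=g\nu$, so that $\dot g=1-d$. Then \eqref{N} becomes
\[
N=g\,(F(g)-\dot g),\qquad F(g):=\frac{(g-\alpha)(g-\alpha-2)}g .
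\]
At a zero of $N$ we have $F(g)=1-d$. Using $gF_g=2g-2\alpha-2-F$ and $\dot\nu=\dddot T/\dot T-\nu^2$, we find that at such a zero
\begin{equation}\label{Ndot}
\dot N=g^2\,\dddot T/\dot T-3d^2+2+(1-d)(2g-2\alpha-5).
\end{equation}

\section{Mass versus frequency for a fixed power}\label{sec-count}

By \eqref{sigma}, the zeros of $\sigma$ lie in $\{g<g_*\}$ if $p>2$, and in $\{g>g_*\}$ if $p<2$. The three lemmas of this section control the critical points of $\sigma$ on these sets.

\begin{lemma}\label{lem-neg}
Let $\psi\le0$. If $2\le p\le4$, then $N>0$. If $p\geq4$, then $\sigma<0$.
\end{lemma}

\begin{proof}
Put $\chi=\psi+\pi/2$, $m=T/T'$, $w=\cos^2\psi$ and $c=|\sin\psi|$. Since $T\le\chi G_0$ and $T'\geq G_0$, we have $m\le\chi\le\frac\pi2\sqrt w$. As $g=km$,
\begin{equation}\label{Nm}
N=g_*+(2\alpha+2+m')|k|m-(k'-k^2)m^2,
\end{equation}
where
\[
|k|=\frac{2c}{\sqrt w\,(1+3w)},\qquad k'-k^2=\frac{2(11w-1-6w^2)}{w(1+3w)^2}.
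\]
We claim that
\begin{equation}\label{elem}
\tfrac54+\tfrac32|k|x-(k'-k^2)x^2>0\qquad\text{for }0\le x\le\tfrac\pi2\sqrt w .
\end{equation}
We may assume $k'>k^2$. By concavity it is then enough to take $x=\frac\pi2\sqrt w$, where the left side equals
\[
\frac54-\frac{\pi^2}8+\frac{\pi c}{8(1+3w)}\Big(12-\pi c\,\frac{33w-5}{1+3w}\Big).
\]
The inequality $(9w-5)^2\geq0$ gives $\frac{33w-5}{1+3w}\le8-\frac{27}4c^2$, and $c(8-\frac{27}4c^2)<3.4$. This proves \eqref{elem}.

Let $2\le p\le4$. Since $Z\le0$, equations \eqref{system} and \eqref{geom} give
\[
T''\le4r^3\cos\psi\,|G'(s_0)|+\frac{3(1-w)}{(1+3w)^2}\,\Rm T .
\]
By \eqref{Gprime} and Lemma \ref{lem-G}, $|G'|/G\le p/\sqrt{2(p+1)}<1.27$ for $s\geq0$. Also $\Rm\le8/3$. Hence
\[
1-m'=\frac{TT''}{(T')^2}\le1.27\,\frac{2\pi w}{(1+3w)^{3/2}}+2\pi^2\,\frac{w(1-w)}{(1+3w)^2}\le1.03+\frac{\pi^2}8<\frac52 ;
\]
the two maxima are at $w=2/3$ and $w=1/5$. Thus $2\alpha+2+m'>3/2$. Since $g_*\geq5/4$, \eqref{Nm} and \eqref{elem} give $N>0$.

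Let $p\geq4$. By \eqref{gK} and \eqref{sigma},
\[
\sigma\le I\big[\big(h(\tfrac54+|k|\chi)-\tfrac32(r^2-s^2)\big)G\big]-\frac34\int_{-1}^{s_0}\sqrt{1-s^2}\,G\,ds .
\]
The factor multiplying $G$ in the first term is positive, because $r^2-s^2\le h/3$ there. As $G$ is decreasing, $\sigma\le G_0\sigma_1-\frac34\int_{-1}^0\sqrt{1-s^2}\,G\,ds$, where
\[
\sigma_1=\chi h(\tfrac54+|k|\chi)-\frac32I[r^2-s^2]-\frac34\int_0^{s_0}\sqrt{1-s^2}\,ds .
\]
Up to a constant, $\sigma_1$ is $\sigma$ computed with $G\equiv1$ and $\alpha=1/2$. So $\sigma_1'/h$ is given by \eqref{Nm} with $m=\chi$, and it is positive by \eqref{elem}. Hence $\sigma_1\le\sigma_1(0)=3\pi/8$. Since $\sqrt{A(u)}\geq u/\sqrt{1+\e}$ for $y\le1$, we also have
\[
\int_{-1}^0\sqrt{1-s^2}\,G\,ds=A_*^{-1}\int_{\{y<1\}}\sqrt A\,du\geq\tfrac12\sqrt{1+\e}.
\]
Therefore $\sigma\le\frac38\big(\pi/\sqrt{2p}-\sqrt{1+\e}\big)$, which is negative because $\pi^2<10\le2(p+1)$.
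\end{proof}

\begin{lemma}\label{lem-super}
Let $p\geq2$, $\psi>0$ and $g\le g_*$. Then $\dot g>1$. If also $N=0$, then $g<0.7\alpha$ and $N'<0$.
\end{lemma}

\begin{proof}
By \eqref{nu}, $-\nu=\varrho\delta+\xi$ with $1-pg/6\le\delta\le1$. Since $pg\le pg_*\le6$, we get $\nu<0$ and $\dot g>1$.

Suppose $N=0$, so that $F(g)>1$. The function $F$ is convex, with $F(0.7\alpha)<1$ and $F(\alpha+2)=0$. Since $g\le g_*\le\alpha+2$, it follows that $g<0.7\alpha$. Thus $pg<1.4$ and $\delta\geq3/4$. We need three estimates.

First, $(RG)'\le0$ for $s>0$. On $[s_0,0]$, Lemma \ref{lem-R} shows that the negative variation of $RG$ is at most $2\Rm G_0$. There $|s|\,d\vartheta\le\tan\psi\,ds$, so \eqref{Iprime} gives $J'\le\Rm G_0(1+6s_0^2)$. By \eqref{beta} and \eqref{geom},
\begin{equation}\label{est1}
\frac\varrho4\,\frac{J'}{T'}\le\Rm\,\frac{3(1-s_0^2)(1+6s_0^2)}{(1+3s_0^2)^2}\le3\Rm=2p .
\end{equation}

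Second, \eqref{s2} gives $s_0^2\le\e(1+\e)(1-y_0)^2/(2y_0)$, so $\Lambda s_0^2\le(2p+1)/(4p)\le5/8$. Also $1-\beta\le1-1/(4r^2)=3s_0^2/(1+3s_0^2)$. Hence
\begin{equation}\label{est2}
3\Lambda(1-\beta)-\frac52\varrho\le\frac{60s_0^2-15}{8(1+3s_0^2)}<\frac32 .
\end{equation}

Third, let $B=pg/(1-y_0)$, so that $By_0=B-pg$. Since $\beta\geq1/2$ and $F(g)\geq g\xi$,
\[
\frac{B^2y_0}{2(p+1)}\le g^2\xi\le gF(g)\le(\alpha-g)(\alpha+2).
\]
That is, $B(B-pg)\le4(1+\e)^2(2-pg)$. This inequality fails for $B\geq3(1+\e)$, so
\begin{equation}\label{est3}
B<3(1+\e).
\end{equation}

Insert $-\nu=\varrho\delta+\xi$ into \eqref{third}. Using $\delta\geq3/4$, the upper bound on $\Lambda_1$, \eqref{est1} and \eqref{est2}, we get
\begin{align*}
\dddot T/\dot T-3\nu^2&=\varrho\delta+\varrho^2\delta(2-3\delta)+\xi\big[\Lambda_1-3\xi+(2-6\delta)\varrho\big]+\frac\varrho4\frac{J'}{T'}\\
&\le\varrho\delta+2p+\xi\Big(\frac p{1-y_0}+\frac32\Big).
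\end{align*}
Put $b=2\alpha+5-2g$, so that $b>5$. Then \eqref{Ndot} gives
\[
\dot N\le g\varrho\delta\,(g-b)+(2pg^2+2-b)+g\xi\,\big(B+\tfrac32g-b\big).
\]
The first two terms are negative, because $g<0.7$ and $2pg^2<2$. By \eqref{est3} and $g<1.4\e$, the last bracket is less than $3.9\e-2<0$.
\end{proof}

\begin{lemma}\label{lem-sub}
Let $7/4\le p<2$ and $\psi>0$. If $g\le4.37$, then $\dot g\geq3/4$. If $g>g_*$ and $N=0$, then $N'>0$.
\end{lemma}

\begin{proof}
We first show that $\xi\geq\frac3{10}\varrho^2$. Let $v=\sqrt{y_0}$. At fixed $y$, the expression $y^\e(1+\e-\e y)$ decreases with $\e$. Hence $h\le\frac38v(3-v^2)$. It follows that $h^2\le\frac9{32}v^2(\frac92-v^2)$ and
\[
r^2\geq1-\tfrac38v(3-v^2)\geq\tfrac23(1-v^2)(1-\tfrac13v^2)\geq\tfrac23(1-v^2)^{4/3}.
\]
The middle inequality follows from $24-81v+64v^2+11v^3>0$, which is checked by using $v^3\geq\frac34v-\frac14$. Now \eqref{beta} and \eqref{Lambda} give
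\[
\xi\geq\frac1{2r}\cdot\frac7{22}\cdot\frac{v^2(\frac92-v^2)}{(1-v^2)^2}\geq\frac7{44}\cdot\frac{32}9\cdot\Big(\frac23\Big)^{3/2}\varrho^2\geq\frac3{10}\varrho^2 .
\]
Maximizing the right side of \eqref{nu} over $\varrho\geq0$, we obtain
\begin{equation}\label{dbound}
d\le\tfrac56\,g\,(0.2875\,g-1)_+^2 .
\end{equation}
For $g\le4.37$ this gives $d\le1/4$, which is the first claim.

Suppose $g>g_*$ and $N=0$. Lemma \ref{lem-R}(2) and \eqref{test} give $J'/T'\geq-3/4$. Also $\Lambda_1-1\geq3/4$. So \eqref{third} gives
\[
g^2\,\dddot T/\dot T\geq-gd-g\varrho\big(2d+\tfrac3{16}g\big)+\tfrac9{40}g^2\varrho^2\geq-gd-\tfrac{10}9\big(2d+\tfrac3{16}g\big)_+^2 .
\]
With $a=g-\alpha>2$, equation \eqref{Ndot} therefore gives
\begin{equation}\label{Nsub}
\dot N\geq2+(1-d)(2a-5)-gd-3d^2-\tfrac{10}9\big(2d+\tfrac3{16}g\big)_+^2 .
\end{equation}
Since $1<\alpha\le8/7$ and $g>3$, we have
\[
g-\frac{30}7+\frac{176}{49g}\le F(g)=1-d\le\frac{a(a-2)}{a+1}.
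\]
If $d>1/5$, the left inequality gives $g<4.25$, and then \eqref{dbound} gives $d<0.18$, a contradiction. So $d\le1/5$, and the right inequality gives $a>3.05$.

If $d\geq0$, the left inequality gives $g<4.5$. Then \eqref{Nsub} yields
\[
\dot N\geq2+0.88-0.9-0.12-1.72>0.
\]
If $d<0$, then $|d|<a-3$, so $(2a-5+g)|d|\geq3d^2$. Also $F(g)>g-2\alpha-2$ gives $g<5.3+|d|$, so $2d+\frac3{16}g<1$. Hence $\dot N\geq3-\frac{10}9>0$.
\end{proof}

\section{Dependence on the power}\label{sec-power}

It remains to show that each threshold is crossed only once. Derivatives in $p$ are taken at fixed $s$ or fixed $\psi$, so they do not act on $r,h,k,s_0$.

\begin{lemma}\label{lem-Xi}
The function $\Xi=-p\,\partial_p\log G$ is increasing in $s$, and
\[
0<\Xi\le1-\frac{\log(1+p)}{2p}.
\]
Let $q=\max(p,2)$ and $c_p=(2q-1)^2/(8q)$. If $p\le5$ and $\psi>0$, then $p\,\partial_p\log T'<c_p$.
\end{lemma}

\begin{proof}
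At fixed $s$, \eqref{s2} gives $\e(1+\e)\,\partial_\e\log y=\frac{\log y}{y-1}-1-\e\log y$. Inserting this into the first formula in \eqref{G2}, we find
\[
\Xi=\frac{\ell_2+\frac12\e\,\ell_1}{1+\e},\qquad \ell_1=\frac{y\log y}{y-1}=\int_0^1\frac{\zeta}\tau\,d\tau,\qquad \ell_2=D\ell_1=\frac{y(y-1-\log y)}{(y-1)^2}=\int_0^1\zeta\,d\tau .
\]
Here $\zeta=\tau y/\eta\in(0,1)$ and $D\zeta=\zeta(1-\zeta)$. So $\Xi$ is positive and increasing, with $\Xi=1/2$ at $s=0$. The stated upper bound is its value at $y=p+1$.

We show that $\Theta=(\Xi+c_p)G$ is admissible. For $y\le1$ we have $\zeta\le\tau$, so
\[
2qD\ell_2-\ell_2=\int_0^1\big(2q\zeta(1-\zeta)-\zeta\big)d\tau\le c_p,\qquad qD\ell_1-\frac{\ell_1}2\le\int_{1/(2q)}^1\Big(q\tau-\frac12\Big)d\tau=c_p .
\]
Thus $2qD\Xi\le\Xi+c_p$. Lemma \ref{lem-G} gives $-2qD\log G\geq1$. Hence $\Theta'\le0$ for $s<0$.

For $s>0$, convexity and \eqref{Gvalues} give $-sG'\le G(0)-G(1)\le0.52\,G(0)$. Since $c_p\geq9/16$,
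\[
s\Theta'\geq-0.52(1+c_p)G(0)\geq-\tfrac45\Theta(0).
\]
Now \eqref{test} gives $c_pT'-p\,\partial_pT'=I[\Theta]'>0$.
\end{proof}

\begin{lemma}\label{lem-cross}
We have $\partial_p\sigma<0$ at every zero of $\sigma$ if $0<p<2$, and at every common zero of $\sigma$ and $N$ if $2<p\le5$.
\end{lemma}

\begin{proof}
In both cases $\psi>0$, by \eqref{sigma} or by Lemma \ref{lem-neg}. The numbers $\Xi_T=-p\,\partial_p\log T$ and $\Xi_K=-p\,\partial_p\log K$ are averages of $\Xi$, so they lie in $(0,1)$. Lemma \ref{lem-Xi} gives $-p\,\partial_pg<g(\Xi_T+c_p)$. Put $\Gamma=g_*-g$. Differentiate \eqref{sigma} and use $(1-\alpha^2)K=Th\Gamma$ to obtain
\begin{equation}\label{dp}
\frac{p\,\partial_p\sigma}{Th}<(\Xi_K-\Xi_T)\Gamma+g(\Xi_T+c_p)-2\alpha(\alpha+1)-\frac{2\alpha^2\Gamma}{1-\alpha^2}.
\end{equation}

Let $p<2$. Then $\Gamma<0$ and $c_p=9/16$, and the right side of \eqref{dp} is at most
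\[
\big[g_*(\Xi_T+c_p)-2\alpha(\alpha+1)\big]+|\Gamma|\Big[2\Xi_T+c_p-\frac8{4-p^2}\Big].
\]
The first bracket is negative because
\[
\Xi_T+c_p\le1-\frac{\log3}4+\frac9{16}<\frac43\le\frac{2\alpha+2}{\alpha+2}.
\]
The second is negative because $2\Xi_T+c_p\le\frac{25}{16}+\frac p2<2+\frac{p^2}2\le\frac8{4-p^2}$.

Let $2<p\le5$. By Lemma \ref{lem-super}, $g<0.7\alpha$, so $\Gamma>\alpha(\alpha+1.3)>g$. Using $\Xi_K<1$, $c_p\le81/40$ and $\alpha\geq0.4$, we bound the right side of \eqref{dp} by
\[
g(c_p-1)-\alpha^2-2\alpha^2\Gamma<\alpha\big[0.72-\alpha-2\alpha^2(\alpha+1.3)\big]<0.\qedhere
\]
\end{proof}

The next lemma, proved in Appendix \ref{app-powers}, locates the thresholds.

\begin{lemma}\label{lem-powers}
If $p=7/4$, then $\sigma>0$ for all $\psi$. If $p=3$, then $\sigma>0$ at $\psi=0$. If $p=4$ or $p\geq5$, then $\sigma<0$ for all $\psi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th-main}]
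By Lemma \ref{lem-T}, $\omega$ is a smooth decreasing function of $\psi$ with nonzero derivative, so $\mu$ is smooth. By Lemma \ref{lem-slope}, it suffices to study $\sigma$, which extends continuously to $[-\pi/2,\pi/2]\times(0,\infty)$.

For $p\geq7/4$, Lemmas \ref{lem-super} and \ref{lem-sub} show that $g-g_*$ changes sign exactly once, from negative to positive, at some $\psi_*>0$. For $p=2$ we have $\sigma=Th(3-g)$, and part (3) follows.

\emph{The case $p>2$.} Let $\Sigma(p)=\max_\psi\sigma$, a continuous function. Suppose $\Sigma(p_0)=0$ with $p_0\le5$. The end values of $\sigma$ are negative, so the maximum is attained on a compact set of common zeros of $\sigma$ and $N$. By Lemma \ref{lem-cross}, $\partial_p\sigma<0$ near this set. Hence $\Sigma>0$ just below $p_0$ and $\Sigma<0$ just above it. It follows that $\Sigma$ has at most one zero in $(2,5]$. By Lemma \ref{lem-powers}, there is $p_+\in(3,4)$ such that $\Sigma>0$ on $(2,p_+)$ and $\Sigma<0$ on $(p_+,\infty)$. This proves part (5).

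Let $2<p\le p_+$. Then $\sigma<0$ at $-\pi/2$ and on $[\psi_*,\pi/2]$. By Lemmas \ref{lem-neg} and \ref{lem-super}, every critical point of $\sigma$ in $(-\pi/2,\psi_*)$ is a nondegenerate maximum, so there is only one. Thus $\sigma$ has exactly two zeros, both simple, if $p<p_+$, and exactly one zero if $p=p_+$.

\emph{The case $p<2$.} The end values of $\sigma$ are now positive. The same argument shows that $\min_\psi\sigma$ has at most one zero in $(0,2)$, where it passes from positive to negative values. This minimum is positive at $p=7/4$ by Lemma \ref{lem-powers}. It is negative for $p$ near $2$ by part (3) and continuity. This defines $p_-\in(7/4,2)$ and proves part (1).

Let $p_-\le p<2$. Then $\sigma>0$ on $[-\pi/2,\psi_*]$ and at $\pi/2$. By Lemma \ref{lem-sub}, every critical point of $\sigma$ in $(\psi_*,\pi/2)$ is a nondegenerate minimum, so there is only one. The remaining claims follow.
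\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gs}]
We use the duality between action and energy from \cite{DST23}. Fix a mass $m$, let $\mathcal E_m<0$ be the minimal energy, and put $f_m(\omega)=S_\omega(\Phi)+\omega m$. Then $f_m'=m-\mu$. Since $S_\omega(\Phi)=\max_{c>0}S_\omega(c\Phi)$, we have $f_m\geq\mathcal E_m$.

A ground state solves \eqref{stat} with some $\omega<0$, and its action is $\mathcal E_m-\omega m$. So it has least action, it equals $\Phi$ up to a phase, and $f_m(\omega)=\mathcal E_m$. Conversely, at a global minimum of $f_m$ we have $\mu=m$ and $E(\Phi)=\mathcal E_m$. Thus ground states correspond exactly to global minima of $f_m$.

By the proof of Lemma \ref{lem-slope}, $\mu\to\infty$ as $\omega\to-\infty$ and $\mu\to0$ as $\omega\to0$. If $p\le p_-$, then $\mu$ is strictly decreasing, and the minimum is unique. If $p>p_-$, then $f_m$ has one local minimum unless $m$ lies strictly between the two critical values of $\mu$. On that interval it has exactly two, $\omega_1(m)<\omega_2(m)$. The difference
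\[
f_m(\omega_1)-f_m(\omega_2)=\int_{\omega_1}^{\omega_2}(\mu-m)\,d\omega
\]
has $m$-derivative $\omega_1-\omega_2<0$, and it has opposite signs at the two ends of the interval. So it vanishes exactly once.
\end{proof}

\appendix

\section{Properties of the function $R$}\label{app-R}

We prove Lemma \ref{lem-R} by means of an integral representation. Let $\mathcal G=G^2/4=(A_*-A)/A_u^2$, the function that appears in Chicone's criterion \cite{Chicone}. Passing to the variable $u$ gives
\[
R=2A\mathcal G_{uu}+3A_u\mathcal G_u=4p\Big[\Big(1-\frac y{p+1}\Big)(2pD-1)+3(1-y)\Big]D\mathcal G .
\]
The term $A_*/A_u^2$ of $\mathcal G$ contributes
\[
\frac{p^2}{(p+1)^2}\,\frac{y\,f(y)}{(y-1)^4},\qquad f(y)=y^{-\e}\big[4p^2-1+2(4p^2+p+1)y-(2p+1)y^2\big].
\]
The other term, $-A/A_u^2=-\frac{p+1-y}{4(p+1)(y-1)^2}$, contributes $y(y-1)^{-4}$ times a cubic polynomial. Since $R$ is regular at $y=1$, this polynomial cancels the cubic Taylor polynomial of $f$ at $1$. Write the Taylor remainder in integral form and take $\tau y/\eta$ as the new integration variable. The result is
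\begin{equation}\label{Rrep}
R=4\int_0^1(1-\tau)^3R_1(z)\,d\tau,\qquad z=\frac1{1-\tau+\tau/y},
\end{equation}
where
\begin{gather*}
R_1(z)=\frac{p^2z^5f^{(4)}(z)}{24(p+1)^2}=R_*z^\gamma\big[1+\gamma b_1(1-z)-\gamma b_2(1-z)^2\big],\\
R_*=\frac{(2p+1)(p+2)}{6(p+1)},\qquad\gamma=1-\e,\qquad b_1=\frac{4p+3}{2p+4},\qquad b_2=\frac{2p-1}{4p(p+2)} .
\end{gather*}
Note that $z$ lies between $1$ and $y$, and that $D\log z=\tau z/y\in[0,1]$.

\begin{proof}[Proof of Lemma \ref{lem-R}(1)]
From $1+x\le e^x$ we get
\[
R_1\le R_*\exp\big[\gamma(b_1-1-\log b_1)\big].
\]
The numbers $R_*$, $\gamma$ and $b_1\in(1,2)$ increase with $p$, while $R_*/p$ decreases. So the right side is less than $1.15$ for $p\le2$. It is less than $\frac59\cdot1.07\,p$ for $2\le p\le3$, and less than $\frac{35}{72}\cdot\frac e2\,p$ for $p\geq3$. Hence $R_1\le\Rm$ and $R\le\Rm$.

On $(0,1]$ the function $R_1$ is positive and log-concave, so its negative variation is at most $\Rm$. By \eqref{Rrep}, $R$ is positive for $y\le1$ and has the same bound on its negative variation. For $z=1+x\geq1$,
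\begin{equation}\label{R1prime}
-z\,\frac{dR_1}{dz}=R_*\gamma z^\gamma\big[b_1-1+\big((1+\gamma)b_1+2b_2\big)x+(2+\gamma)b_2x^2\big]>0 .
\end{equation}
Thus $R$ decreases for $s\geq0$. At $s=1$ it equals $-3G'(1)/G(1)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-R}(2)]
For $7/4\le p<2$ we have
\[
\tfrac37\le\gamma\le\tfrac12,\qquad \tfrac43\le b_1\le\tfrac{11}8,\qquad 0<b_2\le\tfrac1{10},\qquad 1.02\le R_*\le\tfrac{10}9 .
\]
Write $R_1=z^\gamma(a_0-a_1z-a_2z^2)$. Then $a_0\le15/8$, $a_1=R_*\gamma(b_1-2b_2)\geq0.495$ and $a_2>0$. For $z\le1$,
\[
4z\,\frac{dR_1}{dz}-R_1\le z^{3/7}(1.875-2.33z)_+<\frac34 .
\]
By \eqref{Rrep}, $4DR\le R+\frac34$ for $y\le1$. Since $-4D\log G\geq1$, the function $\Theta=(R+\frac34)G$ is nonincreasing for $s<0$.

Let $s>0$, so that $1<y\le3$. The bracket in \eqref{R1prime} is at most $0.375+2.27x+0.25x^2\le z^2$. Also $z\le1/(1-\tau)$ and $D\log z\le\tau$. Hence
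\[
|DR|\le\frac59\cdot4\int_0^1\tau(1-\tau)^{1/2}d\tau<0.6 .
\]
By \eqref{s2} and \eqref{G2}, $s\,d/ds=2p(y-1)G^2D$, and
\[
2p(y-1)G^2\le2\int_0^1\frac{\eta-1}\eta\,d\tau\le2\int_0^1\frac{2\tau}{1+2\tau}\,d\tau<1 .
\]
Finally, $R\le R_*$ and $-sG'\le G(0)-G(1)\le0.38\,G(0)$. Therefore
\[
-s\Theta'\le\big[0.38(R_*+\tfrac34)+0.6\big]G(0)<\tfrac45\Theta(0).\qedhere
\]
\end{proof}

\section{Estimates for particular powers}\label{app-powers}

We prove Lemma \ref{lem-powers}. By Lemma \ref{lem-Xi}, $K_\infty$ decreases with $p$. At $p=2$ it equals $3\sqrt3\,\pi/8\in(2.0405,2.0406)$.

\subsection*{The power $p=3$}
At $\psi=0$ we have $\sigma=\frac43T-\frac59K$. Convexity gives $T\geq\frac\pi2G(0)+\frac12G'(0)>0.47$. Since $K'<0$ for $\psi<0$, we have $K\le K_\infty/2<1.03$. So $\sigma>0$.

\subsection*{The powers $p\geq5$}
By Lemma \ref{lem-neg} we may take $\psi>0$. Put $c=\cos\vartheta/\cos\psi$. From \eqref{gK} and $G\geq G_\infty$,
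\begin{equation}\label{Klower}
\frac Kh\geq\frac23+\frac23\int_{-\psi}^{\pi/2}c^2G\,d\vartheta .
\end{equation}
Since $\sigma\le\frac{24}{25}Th-\frac{21}{25}K$, it suffices to show that $\int_{-\psi}^{\pi/2}(\frac87-\frac23c^2)G\,d\vartheta<\frac23$.

The interval $[0,\pi/2]$ contributes at most $(\frac{4\pi}7-\frac\pi6)G(0)<1.272\,G(0)$. On $[-\psi,0]$ we have $c\geq1$. There the factor $\frac87-\frac23c^2$ is at most $\frac{10}{21}$, and it is positive only if $c<1.31$. Since $\cos(\psi-x)\cos x\geq\cos\psi$ for $0\le x\le\psi$, this happens on an interval of length at most $\arccos(1/1.31)<0.71$. Now use $G\le G(0)+G_\infty$, $G_\infty\,d\vartheta\le\frac12dc$ and $G(0)\le10^{-1/2}$. The integral is at most
\[
\big(1.272+\tfrac{10}{21}\cdot0.71\big)10^{-1/2}+\tfrac{10}{21}\cdot0.155<0.59 .
\]

\subsection*{The power $p=4$}
Again let $\psi>0$. By \eqref{beta}, $g\geq2rT/X$. With \eqref{Klower}, this gives
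\begin{equation}\label{p4}
\frac\sigma h\le\frac54T-\frac{2r}XT^2-\frac12-\frac12\int_{-\psi}^{\pi/2}c^2G\,d\vartheta .
\end{equation}
At $y_0=1/3$ we have $0.578<r<0.579$, $X<1.45$ and $G_0<0.52$. If $y_0\le1/3$, the first two terms of \eqref{p4} add up to at most $25X/(128r)<1/2$, so $\sigma<0$.

Let $y_0\geq1/3$. Split $T=T_1+T_2$ into the integrals over $[-\psi,0]$ and $[0,\pi/2]$. Convexity of $G$ gives
\[
T_1\le\tfrac12(G_0+G(0))\tan\psi,\qquad T_2\geq\tfrac\pi2G(0)+rG'(0)>0.36,
\]
and $G(s)\le G(0)(1-0.48s)$ on $[0,1]$. By \eqref{X}, the first inequality implies $2r/X\geq1/X\geq2.2\,T_1$. Using $r\geq1/2$ in the integral over $[0,\pi/2]$, we obtain
\begin{align*}
\frac\sigma h&\le G(0)\int_0^{\pi/2}\big(\tfrac54-\tfrac12\cos^2\vartheta\big)(1-0.24\sin\vartheta)\,d\vartheta+\tfrac34T_1-2.2\,T_1(0.36+T_1)^2-\tfrac12\\
&\le\frac{\pi/2-0.26}{\sqrt8}+0.465\,T_1-1.584\,T_1^2-\tfrac12\le0.464+0.035-0.5<0 .
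\end{align*}

\subsection*{The power $p=7/4$}
Here $g_*=176/49>3.59$ and $\alpha^2-1=15/49>0.306$. If $g\le g_*$, then $\sigma>0$. So we take $\psi>0$, use $h\in(0,3/4)$ as the parameter, and assume $g>g_*$ when estimating $\sigma$.

We first find the behaviour of $T$ as $h\to0$. We have $I[G_\infty]=\log\frac{1+r}{\sqrt{3h}}$. By \eqref{Ginf} and dominated convergence,
\[
I[G-G_\infty]\to\lim_{u\to0}\Big(\int_u^1\frac{dv}{\sqrt{A(v)}}-\frac12\log\frac{A_*}{A(u)}\Big)=\e\log2-\frac12\log A_* .
\]
Hence $he^{2T}\to C:=4^{1+\e}/(3A_*)=\frac{44}{21}\,11^{4/7}<8.25$.

Put $L=\log(10/h)$ and $W=\int_0^hT\,dh$. Then $K=K_\infty-W$, and Lemma \ref{lem-ode} gives $Z\geq1-1.15W$. We claim that $2T<L$ for $h\le1/5$. This holds for small $h$. As long as it holds on $(0,h)$, we have $W\le h(L+1)/2$, and so
\[
1-2\dot T\le\frac{0.575W-h}{1-h}\le\frac54h\big(0.2875(L+1)-1\big)\le0.1031 .
\]
Integrating in $t$ gives
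\[
2T-\log(C/h)\le\tfrac54h\big(0.2875(L+2)-1\big)\le0.175<\log(10/C).
\]
The claim follows by continuity. Consequently, for $h\le1/5$ we have $g\le1.115L$ and $K\geq1.549$, and
\[
\sigma\geq0.306\cdot1.549-5Le^{-L}(1.115L-3.59)\geq0.47-0.36>0 .
\]

At $h=1/5$ these bounds give $g\le4.37$ and $T\le1.957$. For $h\geq1/5$, Lemmas \ref{lem-T} and \ref{lem-sub} then give $T\le1.957$ and $g\le4.37-\frac34\log5h$. Also $K\geq1.549-1.957(h-\frac15)$. Hence
\[
\sigma\geq0.593-1.957\,h\big(1.086-\tfrac34\log5h\big)\geq0.593-1.957\cdot0.15\,e^{0.448}>0 .
\]
This completes the proof of Lemma \ref{lem-powers}.

\end{document}
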